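\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\RE}{RE}

\begin{document}

\title[Optimal Estimates of Rare Transition Probabilities]{Optimal Estimates of Rare Transition Probabilities in 2-Dimensional Velocity Fields by Conservative Importance Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the probabilities with which boxes of initial conditions send trajectories of a randomly perturbed 2-dimensional flow into a target, such as a small disc at the center of a coherent set. Carney and Kantz found numerically that genealogical particle analysis does this more accurately than brute force. We replace killing and cloning by an unbiased, mass-conserving exchange of weight among $M$ stratified particles. One run serves all boxes, and our error bounds hold for every Lipschitz velocity field, uniformly in the integration time. For Gaussian perturbations of size $\eps$, a probability $p$ is estimated with relative error $O(\log(e/p)/(\eps^2M))$ once this quantity is small, and the error stays bounded as the target shrinks to a point. A matching worst-case lower bound holds for all algorithms that integrate the same number of trajectories. For uniform perturbations, the variance is $O(\eps^{-3}M^{-1/2})$ times that of brute force. With no perturbation, we show that no algorithm improves on the order of the brute force error uniformly in time.
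\end{abstract}

\maketitle

\section{Introduction}

A coherent set in the atmosphere exchanges little air with its surroundings, so a pollutant that enters one can stay there for days. To say where the pollutant came from, one needs the probability $p_{\B\to\A}$ that a trajectory started in a box $\B$ ends in a target $\A$ inside the set, for every box of a grid. These probabilities are small. With $M$ independent trajectories, a probability $p$ is found only to relative error about $(Mp)^{-1/2}$.

Carney and Kantz \cite{CK} approached this problem with genealogical particle analysis (GPA) \cite{DG,WB}. They kill and clone trajectories according to the observable $\phi(x)=-\log d(x,\gamma)$, where $\gamma$ is the center of the coherent set, and separate the clones by small random perturbations. Their main result is numerical: on a flow from the Portable University Model of the Atmosphere, GPA estimates the probabilities $p_{\B\to\A}$ more accurately than brute force of equal cost.

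The general theory of particle methods offers several kinds of guarantee. The error of GPA has order $M^{-1/2}$, and the weights that minimize its asymptotic variance are built from the unknown conditional probabilities of the event \cite{CDGG}. Non-asymptotic bounds on its relative variance use mixing conditions and grow linearly with the number of steps \cite{CDG}. Recent time-uniform bounds concern absolute errors in stable, time-homogeneous models \cite{DGJ}. Multilevel splitting reaches relative error $(\log(1/p)/M)^{1/2}$ in an idealized setting with exact conditional sampling \cite{BLR}. For small noise, efficient schemes can be built from subsolutions or solutions of a Hamilton--Jacobi equation attached to the target \cite{DD,VW}. Reverse-time simulation addresses the smallness of the target \cite{BS,TI}, but a trajectory run backwards must still find an unlikely source. Quasi-Monte Carlo particle methods converge faster than $M^{-1/2}$ for a fixed number of steps \cite{GC,DDPZ}.

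We give one estimator that combines a faster rate, logarithmic dependence on rarity, and uniformity in time. Suppose the flow map over one resampling interval is $L$-Lipschitz and is followed by a Gaussian perturbation of size $\eps$. Theorem \ref{thm:gauss} gives
\begin{equation}\label{eq:main}
\text{relative error}\ \le\ K_0\,\frac{L^2\log(e/p)}{\eps^2M}
\end{equation}
whenever the right side is at most $1$, for boxes of side at least $\eps$. The constant $K_0$ is absolute. The flow may be compressible, nonautonomous, chaotic or metastable, and no observable or tilting constant has to be chosen. Theorem \ref{thm:unif} treats uniform perturbations, the kind used in \cite{CK}. Theorem \ref{thm:lower} shows that no algorithm can improve the joint dependence of \eqref{eq:main} on $p$, $\eps$ and $M$.

Several ingredients are classical. Using one random point per cell is Haber's quadrature \cite{H}. Keeping weighted particles in cells of very small probability is the principle of the weighted ensemble \cite{HK}, and linking random grids by transition densities is the stochastic mesh \cite{BG,R}. Bounding a second moment by a comparison function is in the spirit of \cite{DD}. The lower bounds use Bakhvalov's technique of hidden bumps \cite{B}; see \cite{HB} for related results on a single Laplace-type integral.

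What is new, to our knowledge, is the error bounds and two steps behind them. The first is a correction that makes the random transition matrix exactly stochastic while keeping it exactly unbiased. The second is an inequality showing that, if the conditional probability of the event is raised to a power slightly below $1$, the gain in Jensen's inequality at each step exceeds the sampling variance at that step. This is why errors do not accumulate in time.

\section{Description of Methods}

\subsection{Transition Probabilities of the Perturbed Flow}

We work on the periodic domain $X=\mathbb{R}^2/\mathbb{Z}^2$ and identify functions and measures on $X$ with their periodic extensions. Area is written $|\cdot|$. The letters $K$ and $c$ denote positive constants that may change from line to line. They are absolute unless we say otherwise.

Let $f_k:X\to X$, $0\le k<n$, be the flow map of $\dot x=V(x,t)$ over the $k$th resampling interval. We assume only that each $f_k$ is $L$-Lipschitz, with $L\ge1$. For intervals of length $\mathcal{T}$ one may take $L=\exp(\mathcal{T}\operatorname{Lip}_xV)$. Linearly interpolated velocity data are covered, and $f_k$ may be the numerical integrator itself. The perturbed flow is the Markov chain
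\begin{equation}\label{eq:chain}
x_{k+1}=f_k(x_k)+\eps\xi_{k+1},\qquad 0<\eps\le\tfrac12,
\end{equation}
where the $\xi_k$ are independent and either all standard Gaussian or all uniform on $(-1,1)^2$. In \cite{CK} the perturbation is applied to clones. We apply it to every particle, so that the process being sampled does not depend on the algorithm. Let $q$ be the density of $\eps\xi_k$ on $\mathbb{R}^2$, and put
\[
Gg(z)=\int_{\mathbb{R}^2}q(y-z)g(y)\,dy .
\]

The target $\A$ is any measurable set of positive area, for instance the disc $\{\phi\ge\tilde x\}$. With $x_0$ uniform on $\B$, we write
\[
p=p_{\B\to\A}=\mathbb{P}(x_n\in\A),\qquad \RE=\frac{\sqrt{\E(\hat p-p)^2}}{p}
\]
for the transition probability and the relative error of an estimate $\hat p$. The joint probability of starting in $\B$ and ending in $\A$, used in \cite{CK}, differs from $p$ by a known factor and has the same relative error. We also write $u_k(x)=\mathbb{P}(x_n\in\A\mid x_k=x)$, so that $u_n=1_\A$ and $u_k=(Gu_{k+1})\circ f_k$.

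We measure cost by trajectory integrations. Brute force and GPA with $M$ particles both evaluate each $f_k$ at $M$ points, and so will our method.

\subsection{Conservative Importance Sampling (Building an Unbiased Stochastic Matrix)}

Let $M=m^2$ and $h=1/m$, and consider the cells $Q_i=h(i+[0,1)^2)$, $i\in\mathbb{Z}^2$, with centers $c_i$. For our algorithm, a \emph{box} is a rectangle made of cells. A \emph{random grid} consists of independent uniform points $U_i\in Q_i$, one in each of the $M$ cells of $X$, extended periodically.

Importance sampling represents the perturbation of a particle at $z$ by giving $U_i$ the weight $h^2q(U_i-z)$. These weights are unbiased, but their sum is not $1$, so the total mass fluctuates at every step. Dividing by the sum would introduce a bias. Instead we compute the \emph{defect} of each cell,
\[
d_i(z)=\int_{Q_i}q(y-z)\,dy-h^2q(U_i-z),
\]
and pass it to nearby \emph{partner} cells that have enough weight to absorb it.
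\begin{itemize}
\item For Gaussian perturbations, choose $\mathbf e\in\{(\pm1,0),(0,\pm1)\}$ maximizing $\mathbf e\cdot(c_i-z)$, with ties broken in a fixed order. The only partner of $i$ is $i-5\mathbf e$.
\item For uniform perturbations, let $\Sigma=z+(-\eps,\eps)^2$. If $Q_i$ meets $\Sigma$, the partners of $i$ are all $j$ with $0<|j-i|_\infty\le5$ and $Q_j\subset\Sigma$. Other cells have no partners.
\end{itemize}
Let $\pi_{ij}(z)$ be the reciprocal of the number of partners of $i$ if $j$ is one of them, and $0$ otherwise. Define
\begin{equation}\label{eq:kernel}
\hat Gg(z)=\sum_{i,j\in\mathbb{Z}^2}\pi_{ij}(z)\big[h^2q(U_i-z)\,g(U_i)+d_i(z)\,g(U_j)\big].
\end{equation}

\begin{lemma}\label{lem:kernel}
If $h\le\eps/10$, then $\hat G$ is a Markov kernel for every realization of the grid, and $\E\,\hat Gg(z)=Gg(z)$ for every bounded measurable $g$.
\end{lemma}

\begin{proof}
By the definition of the defects, $\hat G1=1$. Since $m\ge20$, a cell and its partner are different cells of $X$. So $d_i(z)$, which has mean zero, is independent of $U_j$, and unbiasedness follows. It remains to show that each weight $h^2q(U_j-z)+\sum_i\pi_{ij}d_i$ is nonnegative.

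In the Gaussian case put $a=h/\eps$ and $s=h|c_i-z|_\infty/\eps^2$. Expanding the square, the function $\log(q(y-z)/q(c_i-z))$ lies in $[-s-a^2/4,\,s]$ on $Q_i$, and is at least $4s-16a^2$ on the partner cell $Q_j$. Since $\max_{0\le x\le1}(x^3-x^5)<0.186$,
\[
\frac{|d_i(z)|}{h^2q(U_j-z)}\le\Big(e^{-3s}-e^{-5s}+\frac{a^2}{4}\Big)e^{16a^2}\le0.19\,e^{0.16}<\frac14 .
\]
Each cell is the partner of at most four cells, so its weight is positive.

In the uniform case, the cells contained in $\Sigma$ form a rectangular block with at least $18$ cells on each side. They have importance weight $h^2/(4\eps^2)$ and no defect. Nonzero defects occur only in the ring of cells around the block, and have size at most $h^2/(4\eps^2)$. Each is shared among at least $25$ partners. A cell of the block is within distance $5$ of at most one row and one column of the ring, so it is a partner of at most $22$ ring cells. Its weight is therefore positive.
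\end{proof}

\begin{framed}
\textbf{The Conservative Sampling Algorithm}
\begin{itemize}
\item[1.] Draw independent random grids $(U^k_i)$, $k=0,\dots,n-1$. Let $\hat G_k$ be the kernel \eqref{eq:kernel} of the $k$th grid.
\item[2.] Integrate each grid point over one interval to obtain $z^k_i=f_k(U^k_i)$.
\item[3.] Set $\hat u_{n-1}(U^{n-1}_i)=G1_\A(z^{n-1}_i)$. For $k=n-2,\dots,0$ set
\[
\hat u_k(U^k_i)=\hat G_{k+1}\hat u_{k+1}(z^k_i).
\]
\item[4.] For each box $\B$, let $\hat p_{\B\to\A}$ be the average of $\hat u_0(U^0_i)$ over the cells of $\B$.
\end{itemize}
\begin{remark}
Only step 2 uses the velocity field, and it does not depend on $\A$ or $\B$. Step 3 multiplies a vector by $n-1$ stochastic matrices of size $M\times M$. This arithmetic, and the evaluation of integrals of $q$, are not part of the integration cost.
\end{remark}
\end{framed}

For the analysis we read the matrix product forwards. Let $\hat\mu_0$ be uniform on the points $U^0_i\in\B$, and let $\hat\mu_k(g)=\hat\mu_{k-1}((\hat G_kg)\circ f_{k-1})$. By Lemma \ref{lem:kernel}, $\hat\mu_k$ is a probability measure whose mean is the law of $x_k$. Hence $\hat p=\hat\mu_{n-1}(u_{n-1})$ is unbiased.

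Let $\F_k$ be generated by the grids up to time $k$, with $\F_{-1}$ trivial, and let $\rho_k$ be the density of $\E[\hat\mu_k\mid\F_{k-1}]$. Then $\rho_0=1_\B/|\B|$. For $k\ge1$, $\rho_k$ has the form
\begin{equation}\label{eq:rho}
\rho(y)=\int_{\mathbb{R}^2}q(y-z)\,\nu(dz),
\end{equation}
where the probability measure $\nu$ on $X$ is the image of $\hat\mu_{k-1}$ under $f_{k-1}$. On $Q_i$ we have $\rho=\sum_j\rho_{ij}$, where $\rho_{ij}(y)=\int q(y-z)\pi_{ij}(z)\,\nu(dz)$.

\begin{lemma}\label{lem:step}
Let $h\le\eps/10$ and let $g$ be bounded and measurable. Then
\begin{align}
\Var\hat\mu_0(g)&=\frac1{2|\B|^2}\sum_{Q_i\subset\B}\int_{Q_i}\int_{Q_i}(g(y)-g(y'))^2\,dy'dy,\label{eq:var0}\\
\Var(\hat\mu_k(g)\mid\F_{k-1})&\le480\sum_{i,j}\int_{Q_i}\int_{Q_j}\rho_{ij}(y)^2(g(y)-g(y'))^2\,dy'dy\quad(k\ge1),\label{eq:vark}
\end{align}
where in \eqref{eq:vark} $i$ runs over the cells of $X$ and $0<|j-i|_\infty\le5$.
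\end{lemma}

\begin{proof}
The identity \eqref{eq:var0} follows from independence. For \eqref{eq:vark}, condition on $\F_{k-1}$. By periodicity, $\hat\mu_k(g)=\sum_{i,j}T_{ij}$, where
\[
T_{ij}=\Delta_{ij}+g(U_j)\int_{Q_i}\rho_{ij},\qquad \Delta_{ij}=h^2\rho_{ij}(U_i)\big(g(U_i)-g(U_j)\big).
\]
We have $T_{ij}-\int_{Q_i}\rho_{ij}g=\Delta_{ij}-\E[\Delta_{ij}\mid U_j]$. So $\Var T_{ij}\le\E\Delta_{ij}^2$, which is the double integral in \eqref{eq:vark}. Each grid point occurs in $240$ terms, so each term is correlated with at most $480$ terms, itself included.
\end{proof}

\section{An Application to Rare Transitions into a Target Coherent Set}

\subsection{Gaussian Perturbations}

Put $\lambda=\min\{1,\,2|\A|/\eps^2\}$. This factor accounts for rarity that is due only to the small size of the target.

\begin{theorem}\label{thm:gauss}
There is an absolute constant $K_0$ with the following property. Let the perturbations be Gaussian, let $\ell\ge1$, and let $M\ge K_0L^2\ell/\eps^2$. For every $n\ge1$, every target $\A$, and every box $\B$ with sides at least $\eps/\sqrt\ell$ and $p_{\B\to\A}\ge\lambda e^{-\ell}$, the estimate $\hat p_{\B\to\A}$ is unbiased and
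\[
\RE\le K_0\,\frac{L^2\ell}{\eps^2M}.
\]
\end{theorem}

The choice $\ell=\log(e/p)$ gives \eqref{eq:main}. The choice $\ell=\eps^{-2}$ is also always admissible, because $X$ has diameter $1/\sqrt2$ and so
\[
G1_\A\ge\frac{|\A|}{2\pi\eps^2}\,e^{-1/(4\eps^2)}\ge\lambda e^{-1/\eps^2}.
\]
Thus, for $M\ge K_0L^2\eps^{-4}$ and boxes with sides at least $\eps^2$,
\begin{equation}\label{eq:universal}
\RE\le K_0L^2/(\eps^4M),
\end{equation}
however small the target, unlikely the source or long the integration time.

For the proof, set $\kappa=L\sqrt\ell/\eps$ and $\eta=e^{-\ell}$. We first bound the variance of one step.

\begin{lemma}\label{lem:energy}
Suppose $\kappa h\le1/10$ and $\B$ has sides at least $1/\kappa$. Let $g:X\to[\eta,1]$ be such that $\log g$ is $2\kappa$-Lipschitz. There is an absolute constant $K_1$ such that, for $0\le k<n$,
\[
\Var(\hat\mu_k(g)\mid\F_{k-1})\le K_1h^4\kappa^2IJ,\qquad I=\int_X\rho_kg,\quad J=\int_X\rho_k\frac{|\nabla g|^2}{g}.
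\]
\end{lemma}

\begin{proof}
We use the Poincar\'e inequality $\int_S(g-\bar g)^2\le(s/\pi)^2\int_S|\nabla g|^2$, where $S$ is a square of side $s$ and $\bar g$ is the mean of $g$ on $S$.

For $k=0$, it bounds \eqref{eq:var0} by $Kh^4|\B|^{-2}\int_\B|\nabla g|^2$. Each $y\in\B$ lies in a square of side $1/\kappa$ contained in $\B$, on which $g\ge e^{-3}g(y)$. Hence $g(y)/|\B|\le e^3\kappa^2I$, and the result follows.

For $k\ge1$, write $\rho=\rho_k$, and let $\rho^*(y)$ be the supremum of $\rho$ over the disc $D_y$ of radius $1/\kappa$ about $y$. Apply the Poincar\'e inequality on the block of $11\times11$ cells centered at $Q_i$. Every point of this block is within $9h<1/\kappa$ of every point of $Q_i$, so \eqref{eq:vark} is at most $Kh^4\int_X(\rho^*)^2|\nabla g|^2$. It is therefore enough to show that
\begin{equation}\label{eq:spread}
\rho^*(y)^2g(y)\le K\kappa^2I\rho(y)\qquad\text{for all }y.
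\end{equation}
By Lemma \ref{lem:gauss}(b) in the appendix, $\rho=2\eps^{-2}e^{-R^2}$, where $R>0$ and $|R-R(y)|\le\ell^{-1/2}$ on $D_y$.

If $R(y)\le5\sqrt\ell$, then $\rho$ and $g$ stay within factors $e^{11}$ and $e^2$ of their values at $y$ throughout $D_y$. This disc embeds in $X$, since $\kappa\ge2$. Thus $I\ge c\kappa^{-2}\rho(y)g(y)$ and $\rho^*(y)\le K\rho(y)$, which gives \eqref{eq:spread}.

If $R(y)>5\sqrt\ell$, we use $R^2\ge R(y)^2-2R(y)$ on $D_y$ to get
\[
\frac{\rho^*(y)^2}{\rho(y)}\le\frac{2}{\eps^2}e^{-R(y)^2+4R(y)}\le\frac2{\eps^2}e^{-R(y)^2/5}\le2\kappa^2\eta\le2\kappa^2I.
\]
Since $g\le1$, \eqref{eq:spread} holds again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Note that $(\kappa h)^2=L^2\ell/(\eps^2M)\le1/K_0$. Define
\[
\delta=2K_1(\kappa h)^4/\ell,\qquad\theta=1-\delta,
\]
and take $K_0$ so large that $\kappa h\le1/10$ and $\delta\ell\le1/2$.

Let $\psi=G1_\A/\lambda$. Then
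\begin{equation}\label{eq:psi}
0<\psi\le1,\qquad\eps^2|\nabla\log\psi|^2\le4\log(1/\psi).
\end{equation}
If $\lambda=1$, this follows from Lemma \ref{lem:gauss}(a). If $\lambda<1$, it is Lemma \ref{lem:gauss}(b) with $\nu$ uniform on $\A$, for then $\psi=e^{-R^2}$.

For $0\le k<n$ define
\[
\bar u_k=\eta+(1-\eta)\frac{u_k}{\lambda},\qquad w_k=\bar u_k^{\,\theta},\qquad
g_k=\begin{cases}(Gw_{k+1})\circ f_k,&k\le n-2,\\ \bar u_{n-1},&k=n-1.\end{cases}
\]
These functions take values in $[\eta,1]$, and $\bar u_k=(G\bar u_{k+1})\circ f_k$ for $k\le n-2$. We claim that $\log g_k$ is $2\kappa$-Lipschitz and that, almost everywhere,
\begin{equation}\label{eq:gain}
w_k\ge g_k+\frac{\delta\eps^2}{4L^2}\,\frac{|\nabla g_k|^2}{g_k}.
\end{equation}
For a smooth function $H$ we have $|\nabla(H\circ f_k)|\le L|\nabla H|\circ f_k$ almost everywhere. So for $k\le n-2$ both claims follow from Lemma \ref{lem:gauss}(a) with $w=w_{k+1}$. For $k=n-1$, we have $g_k=H\circ f_k$ with $H=\eta+(1-\eta)\psi$. By \eqref{eq:psi} and the concavity of $x\log(1/x)$,
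\[
\eps^2\frac{|\nabla H|^2}{H}\le(1-\eta)\,\eps^2\frac{|\nabla\psi|^2}{\psi}\le4(1-\eta)\psi\log\frac1\psi\le4H\log\frac1H.
\]
The claims now follow from $\log(1/H)\le\ell$ and $H^\theta\ge H+\delta H\log(1/H)$.

Put $Y_k=\int\rho_kw_k$ for $k<n$, and $Y_n=\eta+(1-\eta)\hat p/\lambda$. Then $Y_{k+1}=\hat\mu_k(g_k)$ for every $k<n$; at the last step this uses $\hat\mu_{n-1}(1)=1$. Let $I$ and $J$ be as in Lemma \ref{lem:energy} with $g=g_k$. Our choice of $\delta$ means that $K_1h^4\kappa^2=\delta\eps^2/(2L^2)$. That lemma and \eqref{eq:gain} therefore give
\[
\E[Y_{k+1}^2\mid\F_{k-1}]\le I^2+K_1h^4\kappa^2IJ\le\Big(I+\frac{\delta\eps^2}{4L^2}J\Big)^2\le Y_k^2 .
\]
Hence $\E Y_n^2\le Y_0^2$, whatever the number of steps.

Let $\bar p=\E Y_n=\eta+(1-\eta)p/\lambda$. By hypothesis $\eta\le\bar p\le2p/\lambda$, and by Jensen's inequality $Y_0\le\bar p^{\,\theta}$. So
\[
\Var Y_n\le\bar p^{\,2}(\bar p^{-2\delta}-1)\le\bar p^{\,2}(e^{2\delta\ell}-1)\le16\,\delta\ell\,p^2/\lambda^2 .
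\]
Since $1-\eta\ge1/2$, we conclude that $\RE^2\le64\,\delta\ell=128K_1(\kappa h)^4$.
\end{proof}

The theorem also locates the sources of rare trajectories. Partition $X$ into $N$ boxes, and choose $M$ so that \eqref{eq:universal} is at most $\alpha/2$, where $\alpha<1$. Take the median of $O(\log(N/\beta))$ independent runs. By the Chebyshev and Hoeffding inequalities, with probability at least $1-\beta$ all $N$ estimates are within a factor $1\pm\alpha$ of the truth. For $x_0$ uniform on $X$, every source probability $\mathbb{P}(x_0\in\B\mid x_n\in\A)$ is then known to within a factor $(1+\alpha)/(1-\alpha)$.

\subsection{Uniform Perturbations}

Brute force has variance $p(1-p)/M$ even if all of its particles start in the single box $\B$. The next result compares this with one run of our algorithm, which serves all boxes.

\begin{theorem}\label{thm:unif}
Let the perturbations be uniform and let $M\ge200L^2/\eps^2$. For every $n\ge1$, every target $\A$ and every box with $|\B|\ge\eps^2$, the estimate $\hat p_{\B\to\A}$ is unbiased and
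\[
\Var\hat p_{\B\to\A}\le\frac{KL}{\eps^3\sqrt M}\cdot\frac{p(1-p)}{M}.
\]
\end{theorem}

\begin{proof}
Let $v_k(x)=\Var(u_{k+1}(x_{k+1})\mid x_k=x)$. Since $u_k(x_k)$ is a martingale ending at $1_\A(x_n)$, we have $\sum_{k<n}\E v_k(x_k)\le p(1-p)$.

Let $|y-y'|\le9h$, and let $\Sigma,\Sigma'$ be the squares of side $2\eps$ centered at nearest lifts of $f_k(y)$ and $f_k(y')$. The fraction $\beta$ of $\Sigma$ lying outside $\Sigma'$ is at most $7Lh/\eps\le1/2$. Let $a$ and $b$ be the means of $u_{k+1}$ on $\Sigma\cap\Sigma'$ and $\Sigma\setminus\Sigma'$, with $b=a$ if $\beta=0$. Then
\[
u_k(y)-a=\beta(b-a),\qquad v_k(y)\ge\beta(1-\beta)(b-a)^2,
\]
so $(u_k(y)-a)^2\le2\beta v_k(y)$. The same holds at $y'$, and therefore
\begin{equation}\label{eq:overlap}
(u_k(y)-u_k(y'))^2\le\frac{28Lh}{\eps}\big(v_k(y)+v_k(y')\big).
\end{equation}

For $k\ge1$ we have $\rho_k\le1/(4\eps^2)$. A partner cell lies where $q(\cdot-z)$ is maximal, so $\rho_{ij}(y)\le\min\{\rho_k(y),\rho_k(y')\}$ for $y\in Q_i$ and $y'\in Q_j$. Inserting these bounds and \eqref{eq:overlap} in \eqref{eq:vark} gives
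\[
\Var(\hat\mu_k(u_k)\mid\F_{k-1})\le\frac{KLh^3}{\eps^3}\int_X\rho_kv_k .
\]
The same bound holds for $k=0$, by \eqref{eq:var0} and $|\B|\ge\eps^2$. Now $\hat\mu_k(u_k)$ is a martingale with mean $p$ and final value $\hat p$, and $\E\int\rho_kv_k=\E v_k(x_k)$. Summing over $k$ completes the proof.
\end{proof}

\subsection{Comparison with Killing and Cloning}

The errors in Theorems \ref{thm:gauss} and \ref{thm:unif} have orders $M^{-1}$ and $M^{-3/4}$, against $M^{-1/2}$ for GPA with optimal weights \cite{CDGG}. For small Gaussian noise the difference is larger. Suppose the unperturbed flow carries $\B$ to a set at distance $D>0$ from $\A$. A trajectory from $\B$ can then reach $\A$ only if one of its perturbations has size at least $D/(nL^n)$. A method that selects $M$ particles by any rule and moves them by \eqref{eq:chain} draws $nM$ perturbations. It finds a transition from $\B$ to $\A$ with probability at most
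\[
nM\exp\big(-D^2/(2n^2L^{2n}\eps^2)\big),
\]
and otherwise its estimate is zero. For fixed $n$, GPA therefore needs a number of particles exponential in $\eps^{-2}$ to reach $\RE\le1/2$, whatever the observable and tilting constant. By \eqref{eq:universal}, conservative sampling needs $O(\eps^{-4})$ particles, and the size of its matrices is polynomial in $1/\eps$ as well.

\section{A Brief Discussion on the Optimality of this Method}

In this section an \emph{algorithm} is any procedure that evaluates each $f_k$ at no more than $M$ points. It knows $n$, the noise, the target and the boxes. It may choose its points adaptively and at random, use unlimited arithmetic, and return biased estimates.

A \emph{flow} will mean a sequence $f_k=\mathrm{id}+\zeta_k$ in which each $\zeta_k:X\to\mathbb{R}^2$ is $\frac12$-Lipschitz, so that $L=3/2$. Such a map is generated over $0\le t\le1$ by the $1$-Lipschitz velocity field $\zeta_k\circ(\mathrm{id}+t\zeta_k)^{-1}$.

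\begin{theorem}\label{thm:lower}
\leavevmode
\begin{itemize}
\item[(a)] \emph{Gaussian noise, all boxes.} There are absolute constants $\ell_0$ and $c$ with the following property. If $\ell_0\le\ell\le\eps^{-2}$, there are a target and a partition of $X$ into squares of side at least $\eps/\sqrt\ell$ such that every algorithm with $M\ge\ell/\eps^2$ that estimates all the $p_{\B\to\A}$ has
\[
\RE\ge c\,\ell/(\eps^2M)
\]
for some flow with $n=1$ and some square with $p_{\B\to\A}\ge e^{-\ell}$.
\item[(b)] \emph{Gaussian noise, one box.} Fix a closed square $\B$ and a closed disc $\A$ that are disjoint and lie in a disc of radius $1/8$. For small $\eps$, every algorithm with $M\le c\,\eps^{-4}/\log^2(1/\eps)$ has $\RE\ge1/2$ for some flow with $n=2$. Here $c$ depends on $\A$ and $\B$.
\item[(c)] \emph{Uniform noise.} Fix $\eps\le1/8$. There are rectangles $\A,\B$ such that, for small $p_0$, every algorithm with $M\le c\,p_0^{-1/3}$ has $\RE\ge1/2$ for some flow with $n=1$ and $p\ge p_0$. Here $c$ depends on $\eps$.
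\item[(d)] \emph{No noise.} Let $\eps=0$. There are squares $\A,\B$ such that, for small $p_0$, every algorithm with $M\ge1/p_0$ has $\RE\ge c\,(Mp_0)^{-1/2}$ for some $n$ and some flow with $p\ge p_0$.
\end{itemize}
\end{theorem}

Part (a) matches Theorem \ref{thm:gauss} up to a constant. Part (b) shows that the number of particles required by \eqref{eq:universal} is optimal up to logarithms, even for one prescribed box and disc. Part (c) rules out logarithmic dependence on $p$ for uniform noise. Part (d) shows that some noise is necessary for a guarantee that beats brute force at all integration times.

\begin{proof}
A \emph{bump} on a square or disc $S$ in the unit direction $\mathbf e$ is the displacement $\frac12d(x,X\setminus S)\,\mathbf e$. It keeps points of $S$ in $S$, and a sum of bumps on disjoint sets is $\frac12$-Lipschitz. Write $x=(x^1,x^2)$.

\smallskip
(a) Let $P=1/\lceil1/(\eps\sqrt\ell)\rceil$, so that $\eps\sqrt\ell/2\le P\le\eps\sqrt\ell$. Take $\A=\{x^1\in[-P/2,0]+P\mathbb{Z}\}$, and write $G1_\A(x)=H(x^1)$. If $\varphi$ is the $N(0,\eps^2)$ density, then
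\[
-H'(t)=\sum_{j\in\mathbb{Z}}(-1)^j\varphi(t-jP/2).
\]
Let $P/16\le t\le3P/16$. Then $|t-jP/2|\ge t+|j|P/8$, so $-H'(t)\ge\varphi(t)/2$ if $\ell_0$ is large. Also $\eps\varphi(t+\eps)\le H(t)\le2\eps^2\varphi(t)/t$, the upper bound being the Gaussian tail estimate. With Lemma \ref{lem:gauss}(a) we obtain
\begin{equation}\label{eq:slope}
H\ge e^{-\ell},\qquad c\sqrt\ell/\eps\le-H'/H\le\sqrt{2\ell}/\eps\qquad\text{on }[P/16,3P/16]+P\mathbb{Z}.
\end{equation}
Partition $X$ into boxes of side $b=1/\lfloor\sqrt\ell/\eps\rfloor\in[\eps/\sqrt\ell,\,2\eps/\sqrt\ell]$. For large $\ell_0$, the strips in \eqref{eq:slope} contain $N\ge b^{-2}/16$ boxes. Divide each of these into $r^2$ equal squares $S_j$, where $r=\lceil6b\sqrt M\rceil\le7b\sqrt M$. There are $Nr^2\ge2M$ squares in all.

Let $f_0$ have a bump in the direction $(1,0)$ on $S_j$ when $\omega_j=1$, where the $\omega_j$ are independent fair bits. For each of the $N$ boxes, $e^{-\ell}\le p_{\B\to\A}\le\max_\B H$, and $p_{\B\to\A}$ is an affine function of the bits belonging to $\B$. By \eqref{eq:slope}, $H$ varies by a bounded factor on $\B$, and each of these bits has a coefficient of size at least
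\[
c\,b^{-2}(b/r)^3(\sqrt\ell/\eps)\max_\B H\ge c\,r^{-3}\max_\B H .
\]
An evaluation reveals at most one bit. Given the revealed bits and the random choices of the algorithm, at least $Nr^2/2$ bits remain independent and fair. The mean squared error is at least the expected conditional variance. So the sum of $\RE^2$ over the $N$ boxes, averaged over $\omega$, is at least $cNr^2\cdot r^{-6}$. Some box and some $\omega$ therefore have $\RE\ge cr^{-2}\ge c\ell/(\eps^2M)$.

\smallskip
For (b) and (c) we use the following observation. Suppose that maps $F_1,\dots,F_N$ differ from a map $F$ only on disjoint sets $S_1,\dots,S_N$, respectively, and that using them at one step of a fixed flow gives probabilities $p(F_j)\ge9p(F)>0$. If $M\le N/10$, there is a $j$ such that the algorithm, run on $F$, avoids $S_j$ with probability at least $0.9$. On that event it returns the same number for $F$ and $F_j$, and any number has relative error at least $0.8$ for one of the two. The two values of $\RE^2$ thus sum to at least $0.9\cdot0.64$, so one value of $\RE$ exceeds $1/2$.

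\smallskip
(b) Let $a(x)=d(x,\A)$, $b(x)=d(x,\B)$ and $D=d(\A,\B)$. The function $a^2+b^2$ attains its minimum $D^2/2$ only at the midpoint $x_*$ of the shortest segment joining the two sets. Near $x_*$, $a$ is smooth and $b$ is $C^1$. At $x_*$ we have $a=b$ and $\nabla a=-\nabla b$. For $\Gamma$ slightly larger than $D^2/2$, let $W=\{a^2+b^2<\Gamma\}$, and define
\[
F=\mathrm{id}+\chi\nabla a\ \text{ on }W,\qquad\chi=\sqrt{\Gamma-b^2}-a,
\]
with $F=\mathrm{id}$ elsewhere. The function $\chi$ vanishes on $\partial W$. As $\Gamma\downarrow D^2/2$, the set $W$ shrinks to $x_*$, and $\chi$ and $\nabla\chi$ tend to zero uniformly on $W$. Fix $\Gamma$ such that $F-\mathrm{id}$ is $\frac14$-Lipschitz and $a\ge D/4$ on $W$. Since $F$ moves points radially away from $\A$, we have $b^2+(a\circ F)^2\ge\Gamma$ everywhere, with equality on $W$.

For small $s$, choose $N\ge cs^{-2}$ disjoint squares $S_j\subset W$ of side $s$, and let $F_j=F-\frac15d(\cdot,X\setminus S_j)\nabla a$. Then $F_j-\mathrm{id}$ is $\frac12$-Lipschitz, and $b^2+(a\circ F_j)^2\le\Gamma-cs$ on the concentric square of side $s/2$. With $f_0=\mathrm{id}$,
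\[
p(f_1)=\frac1{|\B|}\int_XG1_\B(x)\,G1_\A(f_1(x))\,dx .
\]
For $E=\A$ or $\B$, and $d=d(x,E)$, we have
\[
c\,\eps^2e^{-d^2/(2\eps^2)}\le G1_E(x)\le e^{-d^2/(2\eps^2)}.
\]
The lower bound holds because $E$ has area at least $c\eps^4$ within distance $\eps^2$ of its point nearest to $x$. Hence $p(F_j)/p(F)\ge c\,\eps^4s^2e^{cs/\eps^2}$. For small $\eps$ this exceeds $9$ when $s$ is a large constant multiple of $\eps^2\log(1/\eps)$, and the observation applies.

\smallskip
(c) Take $\B=[0,\frac14]^2$ and $\A=[\frac14+\eps,\frac12]\times[0,\frac14]$. Then $G1_\A$ vanishes on $\B$, and is comparable to $x^1-\frac14$ just to the right of it. A bump in the direction $(1,0)$ on a square of side $s$, centered on the right edge of $\B$, therefore contributes an amount comparable to $s^3$ to $p$. There is room for at least $c/s$ disjoint squares of this kind. Let $F$ have one bump, on a square of side $c's$ inside the first of them, and let each $F_j$ add a full bump on one of the others. If $c'$ is small, then $p(F_j)\ge9p(F)$. Taking $s$ to be a large constant multiple of $p_0^{1/3}$ gives $p(F)\ge p_0$, and the observation applies.

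\smallskip
(d) Take $\B=[0,\frac12]^2$, $\A=[\frac12,1]\times[0,\frac12]$ and the shear $\sigma(x)=(x^1+\frac12d(x^2,\mathbb{Z}),\,x^2)$. The sets $\sigma^{2r}\B$ and $\sigma^{2r}\A$ form alternating straight stripes of width $1/(2\sqrt{1+r^2})$. Inside $0<x^2<\frac12$, choose $N\ge cr^2$ disjoint discs $S_j$ of radius $1/(8r)$ centered on their interfaces. The flow consists of $2r$ steps of $\sigma$, one step with a bump on each $S_j$ for which $\omega_j=1$, and $2r$ steps of $\sigma^{-1}$. Each bump is normal to the interface and points into $\sigma^{2r}\A$. All bumps transfer the same area, a constant multiple of $r^{-2}$. So $p=\beta N^{-1}\sum_j\omega_j$, where $c\le\beta\le1$.

Let the $\omega_j$ be independent bits whose common mean is either $t_0=2p_0/\beta\le1/4$ or $(1+\Delta)t_0$, where $\Delta=c'(Mp_0)^{-1/2}\le1$. The algorithm sees at most $M$ bits. By the chain rule, the relative entropy between the two laws of its output is at most $2M\Delta^2t_0$, which is at most $1/8$ if $c'$ is small. By Pinsker's inequality, their total variation distance is at most $1/4$.

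For large $r$, with probability at least $7/8$, $p$ is within $\Delta p_0/2$ of its mean, which is $2p_0$ or $(2+2\Delta)p_0$. In that case $p_0\le p\le5p_0$. Suppose $\RE\le\Delta/30$ for all such flows. Then $|\hat p-p|<\Delta p_0/2$ with probability at least $8/9$. Comparing $\hat p$ with $(2+\Delta)p_0$ would identify the law with error probability below $1/4$ in each case. This contradicts the bound on the total variation distance.
\end{proof}

\section{Conclusion}

For a perturbed 2-dimensional flow, the transition probabilities from all boxes into a target can be estimated from one set of short trajectories, with error bounds that do not depend on the integration time. With Gaussian noise, the brute force error $(Mp)^{-1/2}$ becomes $\log(e/p)/(\eps^2M)$, and this is optimal in the worst case. With uniform noise, the improvement over brute force on every box, which \cite{CK} observed for GPA on one flow, is guaranteed for our estimator on every Lipschitz flow once $M$ exceeds a threshold depending only on $L$ and $\eps$.

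The results are theoretical, and the constants given by the proofs are large. They require a grid that resolves the noise, which means far more particles than the $200$ used in \cite{CK}, and we make no claim at that sample size. Optimality refers to the number of trajectory integrations. It would be useful to reduce the matrix arithmetic without losing unbiasedness, to find the sharp dependence on $L$, and to test the method on atmospheric velocity data.

\section*{Data Availability}
No data were generated or analyzed for this paper.

\appendix
\section{Gradient Estimates for Gaussian Averages}

The following estimates are of a standard type. Part (a) rests on the reverse logarithmic Sobolev inequality for the heat kernel; see \cite{BGL}. We include the short proofs.

\begin{lemma}\label{lem:gauss}
Let $q$ be Gaussian and $0<\eps\le1/2$.
\begin{itemize}
\item[(a)] Let $w:X\to[0,1]$ be measurable with $\int_X w>0$, let $0<\delta<1$, and let $\theta=1-\delta$. Then
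\[
\eps^2|\nabla\log Gw|^2\le2\log\frac1{Gw},\qquad\big(G(w^{1/\theta})\big)^\theta\ge Gw+\frac{\delta\eps^2}{2}\,\frac{|\nabla Gw|^2}{Gw}.
\]
\item[(b)] For any probability measure $\nu$ on $X$, the density \eqref{eq:rho} can be written as $\rho=2\eps^{-2}e^{-R^2}$ with $R>0$ and $\eps|\nabla\log\rho|\le2R$. In particular, $R$ is $1/\eps$-Lipschitz.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $z$, and let $r(\xi)=w(z+\eps\xi)/Gw(z)$. This is the density, with respect to the standard Gaussian, of a law with mean $\mathbf a=\eps\nabla\log Gw(z)$. Put $S=\E[r\log r]$. The relative entropy of this law with respect to the Gaussian of mean $\mathbf a$ and identity covariance is $S-|\mathbf a|^2/2$, which is nonnegative. Since $r\le1/Gw(z)$, we get
\[
|\mathbf a|^2/2\le S\le\log(1/Gw(z)).
\]
By Jensen's inequality, $\E r^{1/\theta}=\E[r\cdot r^{\delta/\theta}]\ge e^{\delta S/\theta}$. Hence $(\E r^{1/\theta})^\theta\ge1+\delta|\mathbf a|^2/2$, which is the second inequality.

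(b) The function $q(x)e^{|x|^2/(4\eps^2)}$ is twice the Gaussian density with variance $2\eps^2$ in each coordinate. The sum of a unimodal density on $\mathbb{R}$ over a translate of $\mathbb{Z}$ is at most $1$ plus its maximum. Therefore
\[
\int_{\mathbb{R}^2}q(y-z)e^{|y-z|^2/(4\eps^2)}\,\nu(dz)\le2\Big(1+\frac1{2\sqrt\pi\,\eps}\Big)^2<\frac2{\eps^2}.
\]
The vector $\eps\nabla\log\rho(y)$ is the mean of $(z-y)/\eps$ under the probability measure $q(y-z)\nu(dz)/\rho(y)$. Jensen's inequality gives $\exp(\eps^2|\nabla\log\rho|^2/4)<2/(\eps^2\rho)$, which proves the first assertion. The second follows from $|\nabla\log\rho|=2R|\nabla R|$.
\end{proof}

\end{document}
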